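\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\gr}{\mathrm{gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{On recovering integral equivariant cohomology from the one-skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the integral equivariant cohomology ring of a finite complex $X$ with an action of a torus $T$ is determined by the orbits of dimension at most one, provided that it is a reflexive module or that $H^*(X;\ZZ)\cong H^*(X^T;\ZZ)$ as ungraded groups. Nothing is assumed about the isotropy groups or about the fixed sets of finite subgroups. This removes the torsion hypothesis from a theorem of Zoller and weakens its freeness hypothesis in two directions. The result covers every compact Hamiltonian $T$-manifold and gives a closed formula for the cohomology of every integer GKM manifold.
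\end{abstract}

\section{Introduction}

Consider a compact torus $T$ and a finite $T$-CW-complex $X$. Its one-skeleton $X_1$ is the union of the orbits of dimension at most $1$. The usual way of extracting the ring $H^*_T(X;A)$ from $X_1$ is to prove exactness of the Chang-Skjelbred sequence
\begin{equation}\label{eq:CS}
0\rightarrow H^*_T(X;A)\rightarrow H^*_T(X^T;A)\rightarrow H^{*+1}_T(X_1,X^T;A).
\end{equation}
This has been done in the following situations (see \cite{Franz} for a survey).
\begin{enumerate}
\item For $A=\QQ$ it suffices that $H^*_T(X;\QQ)$ be free over $H^*(BT;\QQ)$ \cite{CS}. The precise condition is that this module be reflexive \cite{AFP}.
\item For $A=\ZZ$ and connected isotropy groups it suffices that $H^*_T(X;\ZZ)$ surject onto $H^*(X;\ZZ)$ \cite[Theorem 1.1]{FP1}.
\item For $A=\ZZ$ freeness suffices if every isotropy group occurring in $X\setminus X_1$ lies in a proper subtorus \cite[Corollary 2.2]{FP2}.
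\end{enumerate}

For general isotropy groups, the integral sequence need not be exact even if $X$ is a linear sphere. Zoller \cite[Theorem 1.1]{Zoller} showed that $X_1$ nevertheless determines $H^*_T(X;\ZZ)$ under two hypotheses: this module is free over $H^*(BT;\ZZ)$, and $H^*(X^{T_n};\ZZ)$ has no torsion for any $n$, where $T_n\subset T$ is the $n$-torsion subgroup. His proof is a recursion over the spaces $X^{T_n}$, and it can return a wrong answer if the second hypothesis is dropped \cite[Example 5.3]{Zoller}. We show that the conclusion itself does not depend on that hypothesis, and that freeness can be weakened as well. Our main result is

\begin{thm}\label{thm:main}
Let $X$ be a finite $T$-CW-complex which satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item $H^*_T(X;\ZZ)$ is a reflexive $H^*(BT;\ZZ)$-module.
\item $H^*(X;\ZZ)$ and $H^*(X^T;\ZZ)$ are isomorphic as ungraded abelian groups.
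\end{enumerate}
Then $X_1$ determines the graded $H^*(BT;\ZZ)$-algebra $H^*_T(X;\ZZ)$ together with the restriction map to $H^*_T(X^T;\ZZ)$.
\end{thm}

The formulas are given in Theorems \ref{thm:reflexive} and \ref{thm:torsion}. They imply that if $X$ and $X'$ both satisfy (a), or both satisfy (b), then an equivariant homotopy equivalence $X_1\simeq X_1'$ induces an isomorphism $H^*_T(X;\ZZ)\cong H^*_T(X';\ZZ)$ of algebras. Each of the two conditions follows from freeness of $H^*_T(X;\ZZ)$ (Remark \ref{rem:free}). Condition (b) is an integral form of the equality of total Betti numbers which characterizes rational equivariant formality, and it allows torsion. In the presence of torsion $H^*_T(X;\ZZ)$ need not embed in $H^*_T(X^T;\ZZ)$, or even in $H^*_T(X_1;\ZZ)$ (Example \ref{ex:noninjective}). We recover it as a quotient of a ring attached to $X_1$.

Hamiltonian actions always satisfy (b), and there is also a version of (b) modulo a prime. This gives the following statement, whose integral part is proved in \cite[Corollary 1.2]{Zoller} when $H^*(M;\ZZ)$ is torsion free.

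\begin{cor}\label{cor:ham}
Let $M$ be any compact Hamiltonian $T$-manifold and let $A=\ZZ$ or $A=\ZZ/p$ with $p$ prime. Then $M_1$ determines the algebras $H^*_T(M;A)$ and $H^*(M;A)$.
\end{cor}

For a GKM manifold (see \cite{GKM} and Section \ref{sec:GKM}) the one-skeleton is described by a labelled graph $\Gamma$. Under his torsion hypothesis, Zoller computes $H^*_T(M;\ZZ)$ by a recursion over subgraphs, and he remarks that this does not appear to reduce to a closed expression. We obtain a closed expression, valid without that hypothesis, from the $K$-theoretic graph ring $K(\Gamma)$. It consists of tuples of virtual characters of $T$, which we filter by their order of vanishing at $1\in T$.

\begin{thm}\label{thm:GKMintro}
For every integer GKM manifold $M$ with graph $\Gamma$ one has
\[H^*_T(M;\ZZ)\cong \gr\, K(\Gamma).\]
\end{thm}

The obstruction to exactness of (\ref{eq:CS}) is that the Euler classes $px_1$ and $px_2$ of independent characters have a common factor. It is well known that this does not happen in $K$-theory. Atiyah \cite[Lecture 7]{Atiyah} proved exactness of the $K$-theoretic sequence when $K^*_T(X)$ is free, see also \cite{Rosu}. GKM theorems in other complex oriented theories appear in \cite{HHH} and \cite{BP}. Our proofs likewise run the divisibility argument of Chang and Skjelbred in a generalized theory, and then return to ordinary cohomology. In case (a) the return uses the integrality theorem of Atiyah and Hirzebruch for leading terms of Chern characters. In case (b) we use a quotient of complex cobordism whose coefficients have a large gap. The idea of reaching integral cohomology by counting arguments in theories of large height is taken from Abouzaid--McLean--Smith \cite{AMS} and Pomerleano--Teleman \cite[Section 5]{PT}. For Hamiltonian actions, additive splittings like the one in Lemma \ref{lem:split} are known from Bai--Pomerleano \cite{BP} and from \cite{PT}. What we add in that case is the reconstruction of the ring from $M_1$.

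Section \ref{sec:prelim} collects standard facts. Cases (a) and (b) of Theorem \ref{thm:main} are proved in Sections \ref{sec:initial} and \ref{sec:torsion}, the latter ending with the Hamiltonian application. Section \ref{sec:GKM} treats GKM manifolds. The examples in Section \ref{sec:counter} show that the theorem fails for the obvious weakenings of (a) and (b).

\section{Notation and preliminaries}\label{sec:prelim}

From now on $X$ is a finite $T$-CW-complex and $r=\dim T\geq 1$. Compact smooth $T$-manifolds are of this type \cite{Illman}. Coefficients and tensor products are over $\ZZ$ unless indicated otherwise, and $X_T=ET\times_T X$. We write characters of $T$ additively and identify them with elements of $H^2(BT)$. Any basis $x_1,\ldots,x_r$ of the character lattice gives
\[R:=H^*(BT)=\ZZ[x_1,\ldots,x_r].\]
The $R$-module $H^*_T(X)=H^*(X_T)$ is finitely generated. We use the localization theorem in the following form.

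\begin{lem}\label{lem:ann}
Let $\mathcal{F}^*$ be a cohomology theory on finite $T$-CW-pairs with values in modules over a commutative ring. Let $Y\subset X$ be a subcomplex and let $U_1,\ldots,U_k$ be the isotropy groups of the cells of $X\setminus Y$, listed with repetitions. If $s_i$ annihilates $\mathcal{F}^*(T/U_i)$ for each $i$, then $s_1\cdots s_k$ annihilates the kernel and the cokernel of $\mathcal{F}^*(X)\rightarrow\mathcal{F}^*(Y)$.
\end{lem}

\begin{proof}
Attach the cells one at a time. The exact sequences of triples show that the product annihilates $\mathcal{F}^*(X,Y)$.
\end{proof}

In a complex oriented theory one may take for $s_i$ the Euler class of any character which is trivial on $U_i$.

Let $P=K^0_T(\mathrm{pt})=\ZZ[z_1^{\pm1},\ldots,z_r^{\pm 1}]$ be the representation ring and $I\subset P$ the augmentation ideal. We write $z^\chi\in P$ for the class of the character $\chi$, so that $z_i=z^{x_i}$. The Chern character of the Borel construction gives a multiplicative map
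\[\ch=(\ch_i)_i\colon K^*_T(X)\rightarrow K^*(X_T)\rightarrow \prod_i H^i_T(X;\QQ).\]
On $P$ it is given by $z^\chi\mapsto e^\chi$. An element $s\in P$ lies in $I^k$ if and only if $\ch_i(s)=0$ for $i<2k$, and $\ch_{2k}$ identifies $I^k/I^{k+1}$ with $H^{2k}(BT)$. For $s\neq 0$ we call the lowest nonzero component of $\ch(s)$ the \emph{initial form} $\ini(s)\in R$. One has $\ini(ss')=\ini(s)\ini(s')$.

\begin{lem}\label{lem:AH}
Assume that the abelian group $H^*_T(X)$ is torsion free. Then, inside $H^n_T(X;\QQ)$,
\[H^n_T(X)=\{\ch_n(\xi)\mid \xi\in K^n_T(X),\ \ch_i(\xi)=0\text{ for } i<n\}.\]
\end{lem}

\begin{proof}
For a finite CW-complex with torsion free cohomology, the Atiyah-Hirzebruch spectral sequence collapses and the nonequivariant version of the lemma holds \cite[2.4, 2.5]{AH}. Replace $X_T$ by a CW-complex $W$ with finite skeleta $W^k$. These have torsion free cohomology, because $H^k(W^k)/H^k(W)$ is free. Restriction to $W^{n+1}$ proves the inclusion ``$\supset$''.

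Conversely, given $c\in H^n(W)$, choose $\xi_{n+2}\in K^n(W^{n+2})$ whose Chern character is $c$ plus terms of higher degree. By the collapse of the spectral sequences, $K^*(W^{k+1})$ and $K^*(W^k)$ have the same image in $K^*(W^{k-1})$. So we can successively choose $\xi_{k+1}\in K^n(W^{k+1})$ which agrees with $\xi_k$ on $W^{k-1}$. The Milnor sequence now provides a class in $K^n(W)$ whose Chern character is $c$ plus terms of higher degree. By \cite{AS}, $K^*(W)$ is the $I$-adic completion of the finitely generated $P$-module $K^*_T(X)$. Hence our class comes from $K^n_T(X)$ modulo $I^{n+1}K^n(W)$, and this modification does not affect $\ch_i$ for $i\leq n$.
\end{proof}

\section{A method of initial forms}\label{sec:initial}

The idea is to keep only those classes on $X^T$ which are leading terms of Chern characters of classes on $X_1$. The higher terms impose conditions which the ordinary cohomology of $X_1$ does not see.

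\begin{defn}
We define $\In^n(X_1)\subset H^n_T(X^T;\QQ)$ by
\[\In^n(X_1)=\{\ch_n(\xi|_{X^T})\mid \xi\in K^n_T(X_1),\ \ch_i(\xi|_{X^T})=0\text{ for } i<n\}.\]
\end{defn}

The next lemma replaces the hypotheses on the isotropy groups. Its point is that an ideal of $P$ can have initial forms prime to $p$ even if those of its generators are all divisible by $p$.

\begin{lem}\label{lem:initial}
Let $U\subset T$ be a closed subgroup of codimension at least $2$ and let $\pi\in R$ be a prime element. Then there is $0\neq s\in P$ which restricts to zero on $U$ and satisfies $\pi\nmid\ini(s)$.
\end{lem}

\begin{proof}
Choose the basis such that $x_1,x_2$ are trivial on the identity component of $U$, and let $m$ be the number of components of $U$. Then $z_1^m-1$ and $z_2^m-1$ restrict to zero on $U$. Their initial forms are $mx_1$ and $mx_2$, so one of them will do unless $\pi=\pm p$ for a prime number $p$.

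In the remaining case let $P'=\ZZ[z_1^{\pm1},z_2^{\pm1}]$, let $J\subset P'$ be the augmentation ideal, and put $\mathfrak{b}=(z_1^m-1,z_2^m-1)\subset P'$ and $k=m^2$. The cokernel of
\[\mathfrak{b}\cap J^k\rightarrow J^k/J^{k+1}\cong\ZZ^{k+1}\]
is a quotient of $J^k/(\mathfrak{b}\cap J^k)$, which is a subgroup of $P'/\mathfrak{b}\cong\ZZ^k$. It is therefore generated by $k$ elements and cannot surject onto $(\ZZ/p)^{k+1}$. Thus the class in $J^k/J^{k+1}$ of some $s\in\mathfrak{b}\cap J^k$ is not divisible by $p$. This class is the binary form $\ini(s)$.
\end{proof}

Set $V=\mathrm{Frac}(R)\otimes_R H^*_T(X^T)$. It contains $H^*_T(X^T;\QQ)$, and by Lemma \ref{lem:ann} restriction identifies $\mathrm{Frac}(R)\otimes_R H^*_T(X)$ with $V$. If $H=H^*_T(X)$ is a torsion free $R$-module, we may therefore regard it as a submodule of $V$. Its double dual is then
\[H^{\vee\vee}=\bigcap_\pi H_{(\pi)}\subset V,\]
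where $\pi$ runs through the prime elements of $R$ \cite[VII, \S 4.2]{Bourbaki}. Reflexive modules are the torsion free ones with $H=H^{\vee\vee}$. Case (a) of Theorem \ref{thm:main} is contained in

\begin{thm}\label{thm:reflexive}
If $H=H^*_T(X)$ is a torsion free $R$-module, then
\[H\subset \In^*(X_1)\subset H^{\vee\vee}.\]
If $H$ is reflexive, then $H^*(X^T)$ is torsion free and restriction to $X^T$ is an isomorphism of $R$-algebras
\[H^*_T(X)\cong\In^*(X_1)\subset H^*_T(X^T).\]
\end{thm}

\begin{proof}
The first inclusion follows from Lemma \ref{lem:AH} by restricting classes from $X$ to $X_1$.

For the second, let $c=\ch_n(\xi|_{X^T})$ be as in the definition of $\In^n(X_1)$ and fix a prime element $\pi$. All isotropy groups in $X\setminus X_1$ have codimension at least $2$. Apply Lemma \ref{lem:initial} to each cell and multiply the resulting elements. We obtain $s\in P$ with $\pi\nmid \ini(s)$ such that, by Lemma \ref{lem:ann}, $s\xi$ extends to some $\eta\in K^n_T(X)$. Let $2k$ be the degree of $\ini(s)$. Then
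\[\ch(\eta)|_{X^T}=\ch(s)\,\ch(\xi|_{X^T})=\ini(s)\,c+(\text{terms of degree}>n+2k).\]
Since $H^*_T(X;\QQ)\rightarrow H^*_T(X^T;\QQ)$ is injective, $\ch_i(\eta)=0$ for $i<n+2k$. Lemma \ref{lem:AH} gives $\ini(s)c\in H$, so that $c\in H_{(\pi)}$. This proves the second inclusion.

It remains to show that $H^*(X^T)$ is torsion free. Fix a prime number $p$, and let $b$ be the rank of $H$, which is the total Betti number of $X^T$. Then $H^*_T(X;\ZZ/p)=H/pH$ has rank $b$ over $R/p$, since $H_{(p)}$ is free over the discrete valuation ring $R_{(p)}$. Every isotropy group in $X\setminus X^{T_p}$ lies in the kernel of a character which is nonzero modulo $p$. By Lemma \ref{lem:ann}, $H^*_T(X^{T_p};\ZZ/p)$ therefore has rank $b$ as well. For any $T$-space $Y$, the Leray-Hirsch theorem for $T/T_p\rightarrow Y_{T_p}\rightarrow Y_T$ shows that $H^*_{T_p}(Y;\ZZ/p)$ is a sum of $2^r$ shifted copies of $H^*_T(Y;\ZZ/p)$. For $Y=X^{T_p}$ the former is $H^*(BT_p;\ZZ/p)\otimes H^*(Y;\ZZ/p)$, and comparing ranks gives $\dim H^*(X^{T_p};\ZZ/p)=b$. Finally, $X^T=X^{T_{p^k}}$ for large $k$, so the Smith inequality for the action of the $p$-group $T_{p^k}$ on $X^{T_p}$ yields $\dim H^*(X^T;\ZZ/p)\leq b$. Hence $H^*(X^T)$ has no $p$-torsion.
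\end{proof}

\section{A method in the presence of torsion}\label{sec:torsion}

The Chern character loses torsion, so case (b) needs a different cohomology theory. It should look like ordinary cohomology on $X$, while its Euler classes should remain coprime modulo every prime. We first set up such a theory.

By the theorems of Quillen and Lazard \cite[Part II, \S\S 7, 8]{Adams} one has $MU^*=\ZZ[a_1,a_2,\ldots]$ with $a_i$ of degree $-2i$, and the generators can be chosen such that the formal group law is
\[t+t'+\sum_{i\geq 1}a_i\,\frac{(t+t')^{i+1}-t^{i+1}-t'^{\,i+1}}{\nu_{i+1}}\]
modulo decomposables. Here $\nu_n=p$ if $n$ is a power of a prime $p$, and $\nu_n=1$ otherwise. It follows that the $p$-series satisfies
\begin{equation}\label{eq:pseries}
[p](t)\equiv pt+\sum_{i\geq1}\frac{p^{i+1}-p}{\nu_{i+1}}\,a_i\,t^{i+1}\quad\text{modulo decomposables.}
\end{equation}

Fix any $N\geq 1$ with $2N\geq\dim X$. For a nonzero homogeneous $a\in MU^*$, the module $MU/a$ has an associative unital product in the homotopy category of $MU$-modules \cite[Proposition 3.1]{Strickland}. We fix such products and define ring spectra
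\[h=MU/a_1\wedge_{MU}\cdots\wedge_{MU}MU/a_N\qquad\text{and}\qquad h\wedge_{MU}MU/q\]
for prime powers $q$. The associated theories are written $h^*(-;A)$, with $A=\ZZ$ and $A=\ZZ/q$ respectively. Their coefficient rings are $A\otimes\Lambda$, where
\[\Lambda=\ZZ[a_{N+1},a_{N+2},\ldots].\]
Classes coming from $MU$ are central, and no further commutativity will be used. The zeroth Postnikov truncation is a multiplicative transformation $\theta\colon h^*(-;A)\rightarrow H^*(-;A)$ whose fibre has homotopy only in degrees $\geq 2N+2$. Hence for $Y=X$ or $Y=X^T$ the map $\theta\colon h^n(Y;A)\rightarrow H^n(Y;A)$ is bijective for all $n\geq 0$. By $\Lambda$-linearity the Atiyah-Hirzebruch spectral sequence of $Y$ collapses, and $\theta^{-1}$ extends to an isomorphism of $\Lambda$-modules
\begin{equation}\label{eq:gap}
H^*(Y;A)\otimes\Lambda\cong h^*(Y;A).
\end{equation}

We set $h^*_T(X;A)=h^*(X_T;A)$. This is an algebra over
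\[S:=h^*(BT)=\Lambda[[t_1,\ldots,t_r]],\]
where $t_i=e(x_i)$ and $e(\chi)$ denotes the Euler class of the character $\chi$. Power series rings are understood in the graded sense, that is, they are spanned by the homogeneous series. The surjection $\theta\colon S\rightarrow R$ sends all $a_i$ to $0$ and $t_i$ to $x_i$.

\begin{lem}\label{lem:regular}
Let $G$ be a finitely generated graded abelian group and $L=G\otimes S$. Let $u=\prod_i e(\chi_i)$ and $v=\prod_j e(\psi_j)$ be finite products, where all $\chi_i$ are nonzero and each pair $\chi_i,\psi_j$ is linearly independent. Then $u$ acts injectively on $L$ and $v$ acts injectively on $L/uL$.
\end{lem}

\begin{proof}
The conclusion passes to extensions by the snake lemma. We may thus assume that $L=D[[t_1,\ldots,t_r]]$, where $D$ is $\Lambda$ or its reduction modulo a prime number. Note that $D$ is factorial.

We claim that for $n\geq1$ no prime element $\pi\in D$ divides all coefficients of $[n](t)$. If the domain $D/\pi$ has characteristic $0$, this is seen from the linear coefficient $n$. If it has characteristic $p$, then it is the quotient of $\Lambda/p$ by a proper principal ideal, possibly zero. By (\ref{eq:pseries}), for $p^k>N+1$ the coefficient of $t^{p^k}$ in $[p](t)$ becomes $-a_{p^k-1}$ plus a polynomial in earlier generators in $\Lambda/p$. These are irreducible elements of distinct degrees, so the ideal contains at most one of them. Thus $[p](t)\neq0$ over $D/\pi$. The series $[n](t)$ is a composite of copies of $[p](t)$ and of a series $[n'](t)$ with $p\nmid n'$. Over a domain, a composite of nonzero series without constant term is nonzero. This proves the claim.

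In a suitable basis a nonzero character is $\chi=mx_1$ with $m\geq 1$. Then $e(\chi)=[m](t_1)$ is a nonzero element of the domain $L$, which proves the assertion on $u$. Consequently $L/uL$ has a finite filtration with quotients $L/e(\chi_i)L$. It remains to show that $e(\psi)$ acts injectively on $L/e(\chi)L$ if $\chi,\psi$ are independent.

Choose the basis such that $\chi=mx_1$ and $\psi=kx_1+lx_2$ with $m,l\geq1$. The element
\[g=[ml](t_2)=e(m\psi-k\chi)\]
lies in the ideal generated by $e(\chi)$ and $e(\psi)$, so it suffices to show that $g$ acts injectively. Suppose that $e(\chi)$ divides $gy$ for some homogeneous $y\neq0$. Let $d\,t_1^c$ and $y_st_1^s$ be the terms of lowest order in $t_1$ of $e(\chi)$ and $y$, with $d\in D$ and $y_s\in D'=D[[t_2,\ldots,t_r]]$. Then $s\geq c$ and $d$ divides $gy_s$ in $D'$. Every prime factor of $d$ remains prime in $D'$ and, by the claim, does not divide $g$. So $d$ divides $y_s$. Subtracting $(y_s/d)\,t_1^{s-c}e(\chi)$ from $y$ raises its order in $t_1$ and preserves the assumption on $y$. Iterating and passing to the $t_1$-adic limit, we find that $e(\chi)$ divides $y$.
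\end{proof}

To apply this to $h^*_T(X;A)$ we study the Serre spectral sequence $E(A)$ of $X_T\rightarrow BT$ in the theory $h^*(-;A)$. It has
\[E_2(A)=h^*(X;A)[x_1,\ldots,x_r]\]
and its differentials are linear over $\Lambda[x_1,\ldots,x_r]$. To avoid questions of convergence we also use the part $X_{[j]}$ of $X_T$ lying over $B_j=(\CC P^{j-1})^r\subset BT$. The second page of its spectral sequence is the quotient of $E_2(A)$ by $(x_1^j,\ldots,x_r^j)$. Hence if $d_2,\ldots,d_{s-1}$ vanish in $E(A)$, then they vanish for all $X_{[j]}$, and $d_s$ is induced by the differential of $E(A)$.

\begin{lem}\label{lem:smith}
Let $q$ be a power of a prime $p$ and $A=\ZZ/q$. Then the orders of the total cohomology groups satisfy
\[|H^*(X^T;A)|\leq|H^*(X;A)|.\]
If equality holds, then all differentials of $E(A)$ vanish.
\end{lem}

\begin{proof}
Write the left and right hand sides as $p^{\lambda'}$ and $p^\lambda$. The localization $\OO$ of $\Lambda$ at the prime ideal $p\Lambda$ is a discrete valuation ring with uniformizer $p$. We forget gradings and let $\ell_j$ be the length of the $\OO$-module $\OO\otimes_\Lambda h^*(X_{[j]};A)$. We estimate $\ell_j$ for large $j$, ordering exponent vectors lexicographically.

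By Lemma \ref{lem:ann} there is a product $u$ of Euler classes of nonzero characters, independent of $j$, such that the image of $h^*(X_{[j]};A)$ in
\[h^*(X^T\times B_j;A)=H^*(X^T;A)\otimes\Lambda[t_1,\ldots,t_r]/(t_1^j,\ldots,t_r^j)\]
contains all multiples of $u$. By Lemma \ref{lem:regular}, $u$ is nonzero modulo $p$. Let $t^\gamma$ be the smallest monomial whose coefficient in $u$ is not divisible by $p$. For exponent vectors $\beta,\beta'$ with $\beta_i,\beta'_i<j-\gamma_i$ for all $i$, consider the coefficient of $t^{\beta'+\gamma}$ in $ut^\beta$. It is divisible by $p$ if $\beta'<\beta$ and is a unit of $\OO$ if $\beta'=\beta$. The square matrix of these coefficients is therefore invertible over $\OO$. Tensoring it with $H^*(X^T;A)$ shows that
\begin{equation}\label{eq:lower}
\ell_j\geq\lambda'\prod_i(j-\gamma_i).
\end{equation}
On the other hand, by (\ref{eq:gap}) the localized second page for $X_{[j]}$ has length $\lambda j^r$, so $\ell_j\leq\lambda j^r$. Letting $j\rightarrow\infty$ gives $\lambda'\leq\lambda$.

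Now suppose that $E(A)$ has a first nonzero differential $d_s$. Pick $w\neq0$ in its image and let $x^\delta$ be the smallest monomial occurring in $w$. Its coefficient stays nonzero after localization, since $H^*(X;A)\otimes\Lambda$ embeds in $H^*(X;A)\otimes\OO$. In the spectral sequence of $X_{[j]}$, the image of $d_s$ contains the elements $x^\beta w$ with $\beta_i<j-\delta_i$ for all $i$. The monomial $x^{\beta+\delta}$ occurs in $x^\beta w$ but in no $x^{\beta'}w$ with $\beta'>\beta$. Adjoining these elements in decreasing order therefore produces a strictly increasing chain of $\OO$-modules, and
\[\ell_j\leq\lambda j^r-\prod_i(j-\delta_i).\]
Comparing with (\ref{eq:lower}) as $j\rightarrow\infty$ gives $\lambda'\leq\lambda-1$.
\end{proof}

\begin{lem}\label{lem:split}
Let $A=\ZZ$ or $A=\ZZ/p$ with $p$ prime, and assume that $H^*(X;A)\cong H^*(X^T;A)$ as ungraded groups. Then there are isomorphisms of $S$-modules and $R$-modules
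\[h^*_T(X;A)\cong H^*(X;A)\otimes S,\qquad H^*_T(X;A)\cong H^*(X;A)\otimes R.\]
Moreover, $\theta$ and the restriction to the fibre induce isomorphisms of algebras
\[R\otimes_S h^*_T(X;A)\cong H^*_T(X;A),\qquad \ZZ\otimes_R H^*_T(X;A)\cong H^*(X;A).\]
\end{lem}

\begin{proof}
We first show that $E(A)$ collapses. For $A=\ZZ/p$ this is Lemma \ref{lem:smith}. For $A=\ZZ$, the universal coefficient theorem and Lemma \ref{lem:smith} show that $E(\ZZ/q)$ collapses for every prime power $q$. A first nonzero differential of $E(\ZZ)$ would thus take values in the kernel $qE_2(\ZZ)$ of $E_2(\ZZ)\rightarrow E_2(\ZZ/q)$ for every $q$. These kernels have zero intersection, as $E_2(\ZZ)$ is finitely generated in each bidegree. So $E(\ZZ)$ collapses too.

For any coefficient ring $A'$ for which $E(A')$ collapses, the maps $h^*(X_{[j+1]};A')\rightarrow h^*(X_{[j]};A')$ are surjective, because they are so on the graded groups of finite filtrations. The Milnor sequence then shows that $h^*_T(X;A')$ is the inverse limit of this tower. In particular it surjects onto $h^*(X_{[1]};A')=h^*(X;A')$.

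Next we lift $\theta^{-1}\colon H^*(X;A)\rightarrow h^*(X;A)$ to a homomorphism of graded groups
\[\sigma\colon H^*(X;A)\rightarrow h^*_T(X;A).\]
For $A=\ZZ/p$ this is linear algebra. For $A=\ZZ$, decompose each $H^n(X)\cong h^n(X)$, $n\geq 0$, into cyclic groups of infinite or prime power order. Generators of infinite order are lifted arbitrarily. A generator of order $q$ is the Bockstein of a class in $h^{n-1}(X;\ZZ/q)$. We lift that class to $h^{n-1}_T(X;\ZZ/q)$ and apply the Bockstein there. The result lifts the generator and is annihilated by $q$, as required.

Multiplication extends $\sigma$ to maps $H^*(X;A)\otimes h^*(B_j)\rightarrow h^*(X_{[j]};A)$. By (\ref{eq:gap}) and the collapse, they are isomorphisms on the associated graded groups, hence isomorphisms. Since $H^*(X;A)$ is finitely generated, their limit is an isomorphism $H^*(X;A)\otimes S\cong h^*_T(X;A)$. The map $\theta\sigma$ is an additive section of $H^*_T(X;A)\rightarrow H^*(X;A)$. So the ordinary Serre spectral sequence collapses as well, and $\theta\sigma$ extends to an isomorphism $H^*(X;A)\otimes R\cong H^*_T(X;A)$. Under these identifications, the ring homomorphisms
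\[h^*_T(X;A)\xrightarrow{\ \theta\ }H^*_T(X;A)\rightarrow H^*(X;A)\]
arise from $S\rightarrow R\rightarrow\ZZ$ by tensoring with $H^*(X;A)$. This proves the last assertion.
\end{proof}

We can now prove case (b) of Theorem \ref{thm:main}, together with its analogue modulo $p$. Apart from the bound on $N$, which may be taken as large as one likes, the algebra $\mathcal{A}$ below involves only the $T$-space $X_1$.

\begin{thm}\label{thm:torsion}
Let $A=\ZZ$ or $A=\ZZ/p$ with $p$ prime, and assume that $H^*(X;A)\cong H^*(X^T;A)$ as ungraded groups. Set
\[\mathcal{A}=\im\left(h^*_T(X_1;A)\rightarrow h^*_T(X^T;A)\right).\]
Then there are isomorphisms of graded algebras
\[H^*_T(X;A)\cong R\otimes_S\mathcal{A},\qquad H^*(X;A)\cong\ZZ\otimes_S\mathcal{A}.\]
Under the first one, restriction to $X^T$ is induced by $\theta\colon\mathcal{A}\rightarrow H^*_T(X^T;A)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:split} and the naturality of $\theta$, it suffices to show that restriction maps $L=h^*_T(X;A)$ isomorphically onto $\mathcal{A}$. Lemma \ref{lem:split}, applied to $X$ and to $X^T$, shows that Lemma \ref{lem:regular} is available for both $L$ and $L'=h^*_T(X^T;A)$. By Lemma \ref{lem:ann}, the kernel of $L\rightarrow L'$ is annihilated by a product of Euler classes of nonzero characters. It is therefore zero, and we may regard $L$ as a subalgebra of $\mathcal{A}$.

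Let $U_1,\ldots,U_k$ be the isotropy groups of the cells of $X\setminus X_1$. The characters which are trivial on $U_i$ form a lattice of rank at least $2$. Choose a nonzero $\chi_i$ in each of these lattices. Since such a lattice is not covered by finitely many lines, we can then choose $\psi_j$, trivial on $U_j$, which is independent of each $\chi_i$. Put $u=\prod e(\chi_i)$ and $v=\prod e(\psi_j)$.

Let $f\in\mathcal{A}$. By Lemma \ref{lem:ann}, both $uf$ and $vf$ lie in $L$. Then $v\cdot(uf)=u\cdot(vf)\in uL$. As $v$ acts injectively on $L/uL$, we get $uf=uf'$ for some $f'\in L$. As $u$ acts injectively on $L'$, it follows that $f=f'\in L$.
\end{proof}

\begin{rem}\label{rem:free}
If $H^*_T(X)$ is free over $R$, then it is reflexive, and condition (b) holds too. Indeed, the Gysin sequences show that $H^*(X)=\ZZ\otimes_R H^*_T(X)$ is free. It has the same rank as $H^*(X^T)$ by localization, and Lemma \ref{lem:smith} with $q=p$ excludes $p$-torsion in $H^*(X^T)$.
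\end{rem}

Corollary \ref{cor:ham} follows from Theorem \ref{thm:torsion} and the next lemma, which for field coefficients goes back to Frankel \cite{Frankel} (compare also \cite{PT}).

\begin{lem}\label{lem:ham}
If $M$ is a compact Hamiltonian $T$-manifold, then $H^*(M;A)\cong H^*(M^T;A)$ as ungraded groups for $A=\ZZ$ and $A=\ZZ/p$.
\end{lem}

\begin{proof}
A generic component of the moment map is a Morse-Bott function with critical set $M^T$. Its negative normal bundles are complex, hence orientable. The Thom isomorphism and the exact sequences of the sublevel sets give $|H^*(M;\ZZ/q)|\leq|H^*(M^T;\ZZ/q)|$ for all prime powers $q$. By Lemma \ref{lem:smith} equality holds, which settles the case $A=\ZZ/p$.

If the integral cohomology of a finite complex $Y$ has rank $b$ and $p$-primary torsion $\bigoplus_i\ZZ/p^{k_i}$, then
\[\log_p|H^*(Y;\ZZ/p^k)|=kb+2\sum_i\min(k,k_i).\]
As a function of $k$, this determines $b$ and the $k_i$. Hence $H^*(M)\cong H^*(M^T)$.
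\end{proof}

\section{A closed formula: the GKM case}\label{sec:GKM}

As in \cite{Zoller}, a closed orientable $T$-manifold $M$ is called an \emph{integer GKM manifold} if $H^{\mathrm{odd}}(M;\ZZ)=0$, there are finitely many fixed points, and $M_1$ consists of finitely many invariant $2$-spheres. Its graph $\Gamma$ has vertex set $M^T$ and an edge $\varepsilon$ for each sphere. The edge joins the two poles and is labelled by the character $\alpha(\varepsilon)$, defined up to sign, through which $T$ rotates the sphere.

\begin{defn}
The $K$-theoretic graph ring (cf.\ \cite{Rosu}, \cite{HHH}) is
\[K(\Gamma)=\{f\colon M^T\rightarrow P\mid f(v)\equiv f(w)\bmod (z^{\alpha(\varepsilon)}-1)\text{ for each edge $\varepsilon$ joining $v,w$}\}.\]
Let $F^k\subset K(\Gamma)$ consist of those $f$ all of whose values lie in $I^k$. We set
\[\gr\,K(\Gamma)=\bigoplus_{k\geq0}F^k/F^{k+1}.\]
Via $I^k/I^{k+1}\cong H^{2k}(BT)$, this is a graded $R$-subalgebra of $H^*_T(M^T)=\bigoplus_{v\in M^T}R$.
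\end{defn}

Theorem \ref{thm:GKMintro} takes the following precise form.

\begin{thm}\label{thm:GKM}
For an integer GKM manifold $M$, restriction to $M^T$ maps $H^*_T(M)$ isomorphically onto $\gr\,K(\Gamma)$. Furthermore $H^*(M)\cong\ZZ\otimes_R\gr\,K(\Gamma)$.
\end{thm}

\begin{proof}
Poincar\'e duality and the vanishing of $H^{\mathrm{odd}}(M)$ imply that $H^*(M)$ is torsion free. The Serre spectral sequence collapses for degree reasons. Hence $H^*_T(M)$ is free and $H^*(M)=\ZZ\otimes_RH^*_T(M)$. By Theorem \ref{thm:reflexive} we only have to identify $\In^*(M_1)$.

The space $M_1$ arises from $M^T$ by attaching a cell $T/\ker\alpha(\varepsilon)\times[0,1]$ for each edge. Thus
\[K^1_T(M_1,M^T)=\bigoplus_\varepsilon P/(z^{\alpha(\varepsilon)}-1),\]
and the connecting map sends $f$ to the differences of its values along the edges. So the image of $K^0_T(M_1)$ in $K^0_T(M^T)$ is $K(\Gamma)$. An element $f$ of this image lies in $F^k$ exactly if $\ch_i(f)=0$ for $i<2k$, and then $\ch_{2k}(f)$ is its class in $F^k/F^{k+1}$. As $H^*_T(M^T;\QQ)$ vanishes in odd degrees, we obtain $\In^*(M_1)=\gr\,K(\Gamma)$.
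\end{proof}

\begin{ex}
We revisit \cite[Example 4.6]{Zoller}, which is used there to explain the need for a recursion. Let $T^3$ act linearly on $S^6$ with weights $p^2x_1$, $p^2x_2$, $pqx_3$, where $p\neq q$ are primes. The graph has two vertices joined by three edges. The three factors of
\[\Delta=(z_1^{p^2}-1)(z_2^{p^2}-1)(z_3^{pq}-1)\]
are pairwise coprime in $P$, so $K(\Gamma)$ consists of the pairs $(f,f+g\Delta)$ with $f,g\in P$. Such a pair lies in $F^k$ if and only if $f$ and $g\Delta$ lie in $I^k$. Hence $\gr\,K(\Gamma)$ has the $R$-basis
\[(1,1),\qquad(0,\ini(\Delta))=(0,p^5q\,x_1x_2x_3).\]
The congruences in ordinary cohomology would give the least common multiple $p^2q\,x_1x_2x_3$ of the weights in place of $\ini(\Delta)$. Taking the least common multiple before passing to initial forms supplies the missing factor $p^3$.
\end{ex}

\section{Counterexamples}\label{sec:counter}

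We close with three examples, in all of which $T=T^2$. The first explains why Theorem \ref{thm:torsion} describes $H^*_T(X)$ as a quotient. The other two show that (a) cannot be weakened to torsion freeness over $R$, and that (b) cannot be weakened to its consequence $H^*_T(X)\cong H^*(X)\otimes R$.

\begin{ex}[Hamiltonian $M$ for which $H^*_T(M)\rightarrow H^*_T(M_1)$ is not injective]\label{ex:noninjective}
Let $T$ rotate the factors of $Q=S^2\times S^2$ with weights $2x_1$ and $2x_2$. Let $Z$ be an Enriques surface with the trivial action, $\tau\in H^2(Z)$ the class of order $2$, and $M=Q\times Z$. The equivariant Thom class $c\in H^4_T(Q)$ of a fixed point restricts to $\pm(4x_1x_2,0,0,0)$ on $Q^T$. The class $c\times\tau$ is nonzero, as it is nonzero already in $H^*(M)$.

The group $H^*_T(Q_1,Q^T)$ is a sum of modules $R/(2x_i)$ shifted by one, so it is concentrated in odd degrees. Hence $H^4_T(Q_1)$ embeds in $H^4_T(Q^T)$, with image cut out by the congruences modulo the weights. The tuple $(2x_1x_2,0,0,0)$ satisfies these, so $c|_{Q_1}$ is divisible by $2$. Therefore $c\times\tau$ restricts to zero on $M_1=Q_1\times Z$.
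\end{ex}

\begin{ex}[$H^*_T(X)$ is torsion free over $R$ but not determined by $X_1$]
This example is standard. Let $X$ be the unreduced suspension of the free orbit $T$. The Mayer-Vietoris sequence gives
\[H^*_T(X)=\{(f,g)\in R\oplus R\mid f(0)=g(0)\}.\]
The one-skeleton consists of two fixed points. It agrees with the one-skeleton of $S^0$, whose equivariant cohomology is $R\oplus R$. Here the first inclusion in Theorem \ref{thm:reflexive} is strict.
\end{ex}

\begin{ex}[$H^*_T(X)\cong H^*(X)\otimes R$ but the image in $H^*_T(X^T)$ is not determined by $X_1$]
Let $p$ be a prime. Give $S^2$ and the Moore space $C=S^1\cup_pD^2$ the trivial action, and put $W=(T/T_p)_+\wedge C$. Let $X$ be the reduced mapping cone of the equivariant map
\[W\rightarrow C\rightarrow C/S^1=S^2.\]
All orbits outside $S^2$ are two-dimensional, so $X_1=X^T=S^2$.

The reduced cellular cochain complex of $C$ is a free resolution of $\ZZ/p$ placed in degree $2$. Up to a shift by $2$, the map $\widetilde{H}^*_T(S^2)\rightarrow\widetilde{H}^*_T(W)$ is therefore the natural map
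\[R\rightarrow H^*(BT_p;\ZZ/p).\]
Its target is a free $R/p$-module of rank $4$ with $1$ as a basis element. Its kernel is thus the free module $pR$ and its cokernel is $(R/p)^3$. Omitting degree shifts, the exact sequence of the mapping cone gives
\[H^*_T(X)\cong R\oplus pR\oplus(R/p)^3.\]
The sequence $x_1,x_2$ is regular on this module. By the Gysin sequences, $H^*(X)=\ZZ\otimes_RH^*_T(X)$. So $H^*_T(X)\rightarrow H^*(X)$ is surjective and $H^*_T(X)\cong H^*(X)\otimes R$.

The trivial $T$-space $S^2$ has the same two properties and the same one-skeleton. However, the two equivariant cohomology rings are not isomorphic, and the image of $H^2_T(X)$ in $H^2_T(S^2)$ has index $p$. In particular, under the surjectivity hypothesis of \cite[Theorem 1.1]{FP1}, some restriction on the isotropy groups is needed for any computation from $X_1$, whether or not it uses the sequence (\ref{eq:CS}).
\end{ex}

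\end{document}
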